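\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sat}{sat}

\title{Global solutions and explosion for a stochastic\\
Stefan-type problem with Robin or Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

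\begin{abstract}
We determine how fast the drift of the interface may grow in M\"uller's
two-phase stochastic moving boundary problem before solutions can explode.
For bulk coefficients of linear growth, solutions were known to exist
locally, and globally if this drift is bounded. We show that under Robin
conditions they are global for every locally Lipschitz drift, with moment
bounds that do not depend on it. If one of the phases carries a Neumann
condition, then a growth bound $R$ on the drift excludes explosion for all
admissible coefficients if and only if
$\int^\infty \mathrm dr/(r\sqrt{R(r)})=\infty$. In particular, growth like
$\log^2 r$ is safe and growth like $\log^{2+\eps}r$ is not. The results hold
for all diffusivities and every intensity of the Brownian noise in the
interface.
\end{abstract}

In a Stefan-type problem the velocity of the interface depends on the solution
at the interface. Seen from the moving frame, this produces a superlinear
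transport term, even if the equations inside the phases are linear. Whether
this term leads to explosion is a basic question for the stochastic versions of
the problem, and for their use as models of limit order books.

Kim, Zheng and Sowers~\cite{KZS} and Keller-Ressel and M\"uller~\cite{KM}
constructed local solutions under Dirichlet conditions. M\"uller~\cite{M}
treated Robin and Neumann conditions and added Brownian noise to the interface.
He proved existence and uniqueness up to an explosion time. For bulk
coefficients of linear growth he showed that explosion can only come from the
boundary values, and that it does not occur if the drift $\varrho$ of the
interface is bounded. The later results on phase separation and approximation
in~\cite{KM2} also hold up to an explosion time. For reflected equations with
space-time white noise, Hambly and Kalsi~\cite{HK1,HK2} obtain maximal
solutions, and in~\cite{HK1} global ones, again for bounded boundary speed.
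Blow-up has been studied for the supercooled Stefan problem with transport
noise~\cite{LS}, which is a Dirichlet problem. For the problem in~\cite{M} we
know neither of a global existence theorem with unbounded $\varrho$ nor of an
example of explosion.

We give both, and they match. Under Robin conditions the boundedness of
$\varrho$ can simply be dropped. Under a Neumann condition it can be replaced
by an integral condition of Osgood type, and by no weaker growth bound. Osgood
conditions are familiar from stochastic heat equations with superlinear
reaction terms~\cite{FG,FN}. The mechanism here is different, since the
exploding phase in our example has no reaction term. The interface acts as a
ratchet (see~\cite{Re} for this notion): it keeps the positive fluctuations of
the noise and erases the negative ones.

Our estimates use the classical fact that $u\mapsto u'-\kappa u$ turns a Robin
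condition into a Dirichlet condition, see Bondurant and Fulling~\cite{BF}. For
Neumann problems with gradient noise, Kim and Ryu~\cite{KR} likewise use the
Dirichlet equation for the normal derivative. The use of increasing
integrability exponents is in the spirit of Moser's iteration.

Section~\ref{sec:results} states the problem and the results, and
Section~\ref{sec:lob} applies them to order book models. In
Section~\ref{sec:centered} we unfold the centered equations onto the real line
and prove global existence. Section~\ref{sec:explosion} constructs the
exploding solutions, and Section~\ref{sec:comment} explains the threshold
informally. Two standard tools are kept in the appendix.

\medskip
All processes live on a filtered probability space $(\Omega,\F,(\F_t),\PP)$
satisfying the usual conditions. Primes denote spatial derivatives, and
$\partial$ is the distributional derivative on $\R$. We write
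$y^\pm=\max(\pm y,0)$ and $\sat y=\max(-1,\min(1,y))$. An inequality between
stochastic differentials means that the difference of the two sides is the
differential of a monotone process. The value of a constant $K$ may differ
between occurrences.

\section{The Moving Boundary Problem}\label{sec:results}

Fix $\eta_\pm>0$, $\kappa_\pm\in[0,\infty)$ and $\sigma_*\ge0$. The problem
of~\cite{M} is
\begin{equation}\label{eq:mbp}
\begin{aligned}
\mathrm dv&=\big[\eta_\pm v''+\mu_\pm(x-p,p,v,v')\big]\dd t
 +\sigma_\pm(x-p,p,v)\dd\xi_t(x),\qquad \pm(x-p(t))>0,\\
\mathrm dp&=\varrho\big(v(t,p+),v(t,p-)\big)\dd t+\sigma_*\dd B_t,
\qquad v'(t,p\pm)=\pm\kappa_\pm v(t,p\pm).
\end{aligned}
\end{equation}
Here $B,\beta^1,\beta^2,\dots$ are independent $(\F_t)$-Brownian motions and
$\xi_t(x)=\sum_k\zeta_k(x)\beta^k_t$, where
$\zeta_k(x)=\int\zeta(x,y)e_k(y)\dd y$ for a kernel $\zeta$ and an orthonormal
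basis $(e_k)$ of $L^2(\R)$. We speak of a Robin condition if $\kappa_\pm>0$ and
of a Neumann condition if $\kappa_\pm=0$.

Solutions are understood through the centered processes
$u_\pm(t,x)=v(t,p(t)\pm x)$, $x>0$. With
$\varrho_t=\varrho(u_+(t,0),u_-(t,0))$, these have to satisfy
\begin{equation}\label{eq:centered}
\begin{aligned}
\mathrm du_\pm={}&\big[(\eta_\pm+\tfrac12\sigma_*^2)u_\pm''\pm\varrho_tu_\pm'
 +\mu_\pm(\pm x,p,u_\pm,\pm u_\pm')\big]\dd t\\
&+\sum_k\sigma_\pm(\pm x,p,u_\pm)\zeta_k(p\pm x)\dd\beta^k_t
 \pm\sigma_*u_\pm'\dd B_t
\end{aligned}
\end{equation}
as integral equations in $L^2(\R_+)$, and $u_\pm'(t,0)=\kappa_\pm u_\pm(t,0)$
for almost all $t$. The corresponding distributional meaning of~\eqref{eq:mbp}
is given in~\cite[Theorem~1.15]{M}.

We call $(\varrho,\mu_\pm,\sigma_\pm,\zeta)$ \emph{admissible} if the following
three assumptions hold. They restate Assumptions 1.1--1.4 and 1.18
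of~\cite{M}.

\begin{ass}\label{a:rho}
The function $\varrho$ is locally Lipschitz. The kernel $\zeta$ is $C^2$ in
$x$, and $\sup_x\|\partial_x^i\zeta(x,\cdot)\|_{L^2}<\infty$ for $i=0,1,2$.
\end{ass}

\begin{ass}\label{a:lip}
The functions $\mu=\mu_\pm$ are Borel and $\sigma=\sigma_\pm$ are $C^1$ in
$(x,y)$. For every $L$ there are $K_L$ and $a_L\in L^2(\R)$ such that, for
$|p|,|\tilde p|,|y|,|\tilde y|\le L$ and $i=0,1$,
\begin{align*}
|\mu(x,p,y,z)-\mu(x,p,\tilde y,\tilde z)|
 &\le K_L(a_L(x)+|z|+|\tilde z|)|y-\tilde y|+K_L|z-\tilde z|,\\
|\mu(x,p,y,z)-\mu(x,\tilde p,y,z)|&\le K_L(a_L(x)+|y|+|z|)|p-\tilde p|,\\
|\partial_x^i\sigma(x,p,y)-\partial_x^i\sigma(x,\tilde p,\tilde y)|
 &\le K_L(a_L(x)+|y|)|p-\tilde p|+K_L|y-\tilde y|,\\
|\partial_y\sigma(x,p,y)-\partial_y\sigma(x,\tilde p,\tilde y)|
 &\le K_L|p-\tilde p|+K_L|y-\tilde y|.
\end{align*}
\end{ass}

\begin{ass}\label{a:growth}
For some $K$ and some even function $a\in L^2(\R)$,
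\[
|\mu_\pm|\le K(a(x)+|y|+|z|),\qquad
|\sigma_\pm|+|\partial_x\sigma_\pm|\le K(a(x)+|y|),\qquad
|\partial_y\sigma_\pm|\le K.
\]
\end{ass}

We take the local theory from~\cite[Theorems 1.5 and 1.19]{M}.

\begin{thm}[M\"uller]\label{thm:local}
For admissible coefficients and $\F_0$-measurable initial data $p(0)\in\R$,
$u_\pm(0)\in H^1(\R_+)$, there is a unique maximal solution. Its lifetime
$\tau$ is a positive predictable stopping time. Almost surely,
\[
u_\pm\in C([0,\tau);H^1(\R_+))\cap L^2_{\rm loc}([0,\tau);H^2(\R_+)),
\]
and $\sup_{t<\tau}\big(|u_+(t,0)|+|u_-(t,0)|\big)=\infty$ on
$\{\tau<\infty\}$.
\end{thm}

\subsection{Global solutions}

In the next two theorems the coefficients are admissible and the initial data
are as in Theorem~\ref{thm:local}.

\begin{thm}\label{thm:robin}
If $\kappa_+,\kappa_->0$, then $\tau=\infty$ almost surely. For all $m\ge1$ and
$T>0$,
\begin{equation}\label{eq:moments}
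\EE\sup_{t\le T}\|u_\pm(t)\|_{H^1}^{2m}
+\EE\Big(\int_0^T\|u_\pm(t)\|_{H^2}^2\dd t\Big)^m
\le K\big(1+\EE\|u_\pm(0)\|_{H^1}^{2m}\big),
\end{equation}
where $K$ depends neither on $\varrho$ nor on $\sigma_*$.
\end{thm}

A \emph{growth function} is a continuous nondecreasing map
$R:[0,\infty)\to[1,\infty)$. The relevant condition on it is
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{\mathrm dr}{r\sqrt{R(r)}}=\infty .
\end{equation}

\begin{thm}\label{thm:neumann}
Let $\kappa_\pm\ge0$ and let $R$ be a growth function
satisfying~\eqref{eq:osgood}. Suppose that, for each sign with $\kappa_\pm=0$,
\[
\mp\varrho(y_+,y_-)\le R(|y_+|\vee|y_-|),\qquad y_+,y_-\in\R .
\]
Then $\tau=\infty$ almost surely.
\end{thm}

Thus only the speed at which a Neumann phase expands has to be restricted.

\subsection{Explosion}

\begin{thm}\label{thm:explosion}
Let $\eta_\pm>0$ and $\sigma_*\ge0$ be arbitrary, let $\kappa_+\kappa_-=0$, and
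let $R$ be a growth function for which~\eqref{eq:osgood} fails. Then there are
admissible coefficients with
\begin{equation}\label{eq:rhobound}
|\varrho(y_+,y_-)|\le R(|y_+|\vee|y_-|),\qquad y_+,y_-\in\R,
\end{equation}
and a sequence of deterministic, compactly supported initial data along which
$\PP[\tau<t]\to1$ for every $t>0$.
\end{thm}

The three theorems combine to the following characterization.

\begin{cor}\label{cor:iff}
Fix $\eta_\pm>0$, $\kappa_\pm\ge0$, $\sigma_*\ge0$ and a growth function $R$.
The solution is global for all initial data and all admissible coefficients
satisfying~\eqref{eq:rhobound} if and only if $\kappa_+\kappa_->0$
or~\eqref{eq:osgood} holds.
\end{cor}

\begin{example}
The Stefan problem of~\cite[Example~1.7]{M} has $\kappa_+=\kappa_->0$, linear
multiplicative noise and $\varrho(y_+,y_-)=\rho\,(y_--y_+)$. By
Theorem~\ref{thm:robin} its solutions are global, for either sign of $\rho$.
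\end{example}

\begin{example}
If $R(r)=(\log r)^\alpha$ or $R(r)=(\log r)^2(\log\log r)^\alpha$ for large
$r$, then~\eqref{eq:osgood} holds exactly when $\alpha\le2$.
\end{example}

\begin{rmk}
Corollary~\ref{cor:iff} is a statement about growth classes, and the
coefficients in Theorem~\ref{thm:explosion} are built for the purpose. We do
not decide whether a particular law that grows faster, such as a linear one,
leads to explosion under Neumann conditions.
\end{rmk}

\section{Application: Order Books with Unbounded Price Impact}\label{sec:lob}

In the model of~\cite[Section~2]{M}, $v$ is the signed density of limit orders
and $p$ is the logarithmic price. The coefficients have the form
\[
\mu_\pm=\pm f_\pm(x,y)z-\alpha_\pm y\pm g_\pm(x),\qquad
\sigma_\pm=s_\pm(x)y,\qquad \varrho(y_+,y_-)=\varrho_0(-y_+-y_-),
\]
where $\varrho_0$ describes the impact of the volume imbalance on the price.
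Let $f_\pm$ be bounded, and Lipschitz in $y$ uniformly in $x$. Let
$g_\pm\in L^2$ and $s_\pm\in C^1_b$. Then Assumption~\ref{a:growth} holds, and
so does Assumption~\ref{a:lip} apart from the term $-\alpha_\pm y$. That term
adds a bounded linear operator to the drift and does not affect the proof of
Theorem~\ref{thm:local}, which is our only use of Assumption~\ref{a:lip}.

Under Robin conditions the model is therefore well posed for all times, for
every locally Lipschitz $\varrho_0$. If $\varrho_0$ grows at most polynomially
and the initial data are deterministic, then~\eqref{eq:moments} and the trace
inequality show that $\sup_{t\le T}|p(t)|$ has moments of all orders.

\section{The Unfolded Equations}\label{sec:centered}

We consider one phase, drop the index $\pm$, and put $b=\pm\varrho_t$ and
$\nu=\pm\sigma_*$. For a function $h$ on $\R_+$ let $h^e$ and $h^o$ be its even
and odd extensions. Define
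\[
\cT h=h^o-\kappa^{-1}\partial h^e,\quad\lambda=\kappa\quad\text{if }\kappa>0,
\qquad\qquad
\cT h=h^e-\partial h^e,\quad\lambda=1\quad\text{if }\kappa=0 .
\]
The operator $\cT$ is bounded from $L^2(\R_+)$ to $H^{-1}(\R)$. It is also
bounded from $H^1(\R_+)$ to $L^2(\R)$, since $\partial h^e=(h')^o$ for
$h\in H^1(\R_+)$.

\begin{lem}\label{lem:unfold}
Let $u\in H^1(\R_+)$ and $U=\cT u$. Then, on $\R_+$,
\begin{equation}\label{eq:inverse}
u'=\lambda(u-U),\qquad u(x)=\int_0^\infty\lambda e^{-\lambda y}U(x+y)\dd y .
\end{equation}
If moreover $u\in H^2(\R_+)$ and $u'(0)=\kappa u(0)$, then $U\in H^1(\R)$ and
\[
U(0)=u(0)\one_{\{\kappa=0\}},\qquad \cT(u')=\sgn(x)\,U',\qquad
\cT(u'')=\partial U' .
\]
\end{lem}

\begin{proof}
On $\R_+$ we have $U=u-u'/\lambda$, and integrating gives~\eqref{eq:inverse}.
If $\kappa>0$ then $U=(u-u'/\kappa)^o$, and if $\kappa=0$ then $U=u^e-(u')^o$.
In both cases the boundary condition says that the oddly extended function
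vanishes at $0$. Hence $U\in H^1(\R)$, with $U'=(u'-u''/\kappa)^e$ and
$U'=(u')^o-(u'')^e$, respectively. Multiplying these formulas by $\sgn(x)$
gives $\cT(u')$, and differentiating them gives $\cT(u'')$.
\end{proof}

Applying $\cT$ to~\eqref{eq:centered}, we find that $U=\cT u$ has paths in
$C([0,\tau);L^2)\cap L^2_{\rm loc}([0,\tau);H^1)$ and solves, in $H^{-1}(\R)$,
\begin{equation}\label{eq:U}
\mathrm dU=\big[(\eta+\tfrac12\nu^2)\partial U'+b\sgn(x)U'+F_0+\partial F_1\big]\dd t
+\sum_kG^k\dd\beta^k+\nu\sgn(x)U'\dd B .
\end{equation}
Here $F_0+\partial F_1$ is the image of the $\mu$-term, and $G^k$ is the image
of the coefficient of $\mathrm d\beta^k$. The sum
$\sum_k(\zeta_k^2+\zeta_k'^2)$ is bounded by Assumption~\ref{a:rho}. So
Assumption~\ref{a:growth} and~\eqref{eq:inverse} give
\begin{equation}\label{eq:FG}
|F_0|+|F_1|+|G|_{\ell^2}\le K(a+V),\qquad
V(x):=\max\{|u(|x|)|,|U(x)|,|U(-x)|\}.
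\end{equation}

For $q\ge2$ and $\theta>0$ define the even convex function
$\Psi=\Psi_{q,\theta}$ by $\Psi(0)=\Psi'(0)=0$ and
$\Psi''(y)=q(q-1)(|y|\wedge\theta)^{q-2}$. Then $\Psi(y)\le|y|^q$, with
equality for $|y|\le\theta$. For $0\le z\le y$ we have
$(z/y)^{q-2}\Psi''(y)\le\Psi''(z)\le\Psi''(y)$, and integration yields
\begin{equation}\label{eq:Psi}
y^2\Psi''\le q^2\Psi,\qquad|\Psi'|\le|y|\Psi'',\qquad\Psi'^2\le2\Psi\Psi''.
\end{equation}
By~\eqref{eq:inverse} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Psi(u(0))\le\lambda\int_\R\Psi(U),\qquad\int_\R\Psi(V)\le4\int_\R\Psi(U).
\end{equation}

The point of the next estimate is that $b$ is absent if $\kappa>0$, and carries
no factor $q$ if $\kappa=0$.

\begin{lem}\label{lem:energy}
There are constants $A,K\ge1$, independent of $q$, $\theta$, $\varrho$ and
$\sigma_*$, such that $\Phi=(Aq)^q+\int\Psi(U)$ and $\cD=\int\Psi''(U)U'^2$
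satisfy, on $[0,\tau)$,
\begin{equation}\label{eq:energy}
\mathrm d\Phi+\big[\Psi(\|U\|_\infty)+\tfrac\eta4\cD\big]\dd t
\le\big(Kq^2+2b^-\one_{\{\kappa=0\}}\big)\Phi\dd t+\mathrm dM,
\end{equation}
where $\mathrm dM=\sum_k\big(\int\Psi'(U)G^k\big)\dd\beta^k-2\nu\Psi(U(0))\dd B$.
\end{lem}

\begin{proof}
Note that $\int\Psi'(U)\sgn(x)U'=-2\Psi(U(0))$. We apply Lemma~\ref{lem:ito}
to~\eqref{eq:U}. The two terms containing $\nu^2$ cancel, which leaves
\[
\mathrm d\Phi=\Big[-\eta\cD-2b\Psi(U(0))
+\int\big(\Psi'(U)F_0-\Psi''(U)U'F_1+\tfrac12\Psi''(U)|G|_{\ell^2}^2\big)\Big]\dd t
+\mathrm dM .
\]
By Lemma~\ref{lem:unfold} and~\eqref{eq:jensen}, the second term is at most
$2b^-\one_{\{\kappa=0\}}\Phi$. Put $S=\|U\|_\infty$. By Young's inequality and
\eqref{eq:FG}--\eqref{eq:jensen}, the integral is at most
\[
\tfrac\eta2\cD+K\int\Psi''(U)(V^2+a^2)\le\tfrac\eta2\cD+Kq^2\Phi+A^2\Psi''(S)
\]
for a suitable $A\ge1$. If $S\ge Aq$, then $A^2\Psi''(S)\le\Psi(S)$
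by~\eqref{eq:Psi}. Otherwise $A^2\Psi''(S)\le(Aq)^q\le\Phi$. Finally,
\[
2\Psi(S)\le2\int|\Psi'(U)U'|\le2\sqrt{2\cD\Phi}\le\tfrac\eta4\cD+\tfrac8\eta\Phi .
\]
Adding these bounds gives~\eqref{eq:energy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robin}}

Take $q=2$, so that $\Psi(y)=y^2$. Since $U(0)=0$, Lemma~\ref{lem:energy}
and~\eqref{eq:FG} give
\[
\mathrm d\Phi+\tfrac\eta2\|U'\|_{L^2}^2\dd t\le K\Phi\dd t+\mathrm dM,\qquad
\mathrm d[M]\le K\Phi^2\dd t .
\]
Suppose first that $\EE\Phi(0)^m<\infty$. Stop all processes when $\Phi$
exceeds a large level, and along an announcing sequence for $\tau$. By the
Burkholder--Davis--Gundy and Young inequalities, for every $\delta>0$ and
$t\le T$,
\[
\EE\sup_{s\le t}|M_s|^m\le\delta\,\EE\sup_{s\le t}\Phi(s)^m
+K_\delta\int_0^t\EE\Phi(s)^m\dd s .
\]
We take $\delta$ small, apply Gronwall's lemma and remove the stopping. This
gives
\[
\EE\sup_{t<T\wedge\tau}\Phi(t)^m
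+\EE\Big(\int_0^{T\wedge\tau}\|U'\|_{L^2}^2\dd t\Big)^m\le K\,\EE\Phi(0)^m .
\]
By~\eqref{eq:inverse}, the norms $\|u\|_{H^1}$ and $\|U\|_{L^2}$ are
equivalent, and $\|u\|_{H^2}\le K\|U\|_{H^1}$. So the boundary values of both
phases are bounded on $[0,T\wedge\tau)$. Theorem~\ref{thm:local} gives
$\tau=\infty$, and~\eqref{eq:moments} follows. For general initial data we
argue on the $\F_0$-measurable events $\{\Phi(0)\le n\}$. \qed

\subsection{Proof of Theorem~\ref{thm:neumann}}

Put $s_n=4^n$, $q_n=2\sqrt{R(e^{s_n})}$ and $I=\{n\ge1:q_n\le8^n\}$. Since $R$
is monotone, \eqref{eq:osgood} implies $\sum_ns_n/q_n=\infty$. The terms with
$n\notin I$ are at most $2^{-n}$. Hence
\begin{equation}\label{eq:diverge}
\sum_{n\in I}\Delta_n=\infty,\qquad\Delta_n:=\frac{s_n}{4K_1q_n},
\end{equation}
where $K_1=K+2$, and $K$ and $A$ are chosen so that Lemma~\ref{lem:energy}
holds in both phases. Write $\|U\|_q=\max_\pm\|U_\pm\|_{L^q}$. Call a time $t$
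\emph{$n$-good} if $t<\tau$ and $\|U(t)\|_{q_n}\le e^{s_n/4}$. Balls of $L^q$
are closed in $L^2$. So the first $n$-good time after a stopping time is a
stopping time, and it is $n$-good whenever it is finite.

\medskip\noindent\emph{Step I.}
Let $n\in I$ be large, and let $\vartheta$ be a stopping time that is $n$-good
whenever it is finite. We claim that on $\{\vartheta<\infty\}$, outside an
event of probability at most $4e^{-s_n/2}$, some time
$t\ge\vartheta+\Delta_n/2$ is $n'$-good for all $n'>n$.

Write $q=q_n$ and $s=s_n$, and take $\Psi=\Psi_{q,e^s}$ and
$\Phi=\Phi_++\Phi_-$. For large $n$ we have $Aq\le A8^n\le e^{s/4}$, and so
$\Phi(\vartheta)\le4e^{qs/4}$. Let $\vartheta'$ be the minimum of $\tau$,
$\vartheta+\Delta_n$ and the first time after $\vartheta$ at which
$\Phi\ge e^{3qs/4}$. On $[\vartheta,\vartheta')$, \eqref{eq:jensen} gives
\[
\Psi(u_\pm(t,0))\le\lambda_\pm e^{3qs/4}\le e^{qs}=\Psi(e^s),
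\]
that is, $|u_\pm(t,0)|\le e^s$. Therefore $\vartheta'<\tau$, and
$b^-\le R(e^s)\le q^2$ on this interval in every Neumann phase. By
Lemma~\ref{lem:energy},
\[
e^{-K_1q^2(t-\vartheta)}\Phi(t)
+\int_\vartheta^te^{-K_1q^2(r-\vartheta)}\Psi(\|U(r)\|_\infty)\dd r
\]
is a nonnegative local supermartingale on $[\vartheta,\vartheta']$. As
$K_1q^2\Delta_n=qs/4$, we obtain
\[
\EE\Big[\one_{\{\vartheta<\infty\}}\Big(\Phi(\vartheta')
+\int_\vartheta^{\vartheta'}\Psi(\|U\|_\infty)\dd t\Big)\Big]\le4e^{qs/2}.
\]
Outside an event of probability at most $4e^{-qs/4}\le4e^{-s/2}$, the quantity
in round brackets is less than $e^{3qs/4}$. Then
$\vartheta'=\vartheta+\Delta_n$, and for some $t$ in the second half of
$[\vartheta,\vartheta']$,
\[
\Psi(\|U(t)\|_\infty)\le2\Delta_n^{-1}e^{3qs/4}
=8K_1qs^{-1}e^{3qs/4}\le\Psi(e^s).
\]
At this time $\|U\|_\infty\le e^s$. Hence $\Psi(U_\pm)=|U_\pm|^q$ and
$\|U\|_q\le e^s$. By interpolation, $\|U\|_{q_{n'}}\le e^s\le e^{s_{n'}/4}$
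for all $n'>n$, which proves the claim.

\medskip\noindent\emph{Step II.}
Let $n_1<n_2<\dots$ enumerate the elements of $I$ from a large $n_1$ onwards.
Let $\vartheta_1$ be the first $n_1$-good time, and let $\vartheta_{j+1}$ be
the first $n_{j+1}$-good time in $[\vartheta_j+\Delta_{n_j}/2,\infty)$. If all
$\vartheta_j$ are finite, then $\tau=\infty$ by~\eqref{eq:diverge}. Step I thus
gives
\[
\PP[\tau=\infty]\ge\PP[\vartheta_1<\infty]-\sum_{n\ge n_1}4e^{-s_n/2}.
\]
Almost surely there is a time $t<\tau$ with
$U_\pm(t)\in H^1(\R)\subset L^2\cap L^\infty$, and such a time is $n$-good for
all large $n$. So the right-hand side tends to $1$ as $n_1\to\infty$. \qed

\section{Comparison and Construction of Exploding Solutions}
\label{sec:explosion}

In this section $\zeta(x,y)=e_1(y)$, so that $\xi_t(x)=\beta_t:=\beta^1_t$. The
coefficients are admissible, and $\mu_\pm$ are independent of $z$ and
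nonincreasing in $y$.

\subsection{A comparison principle}

Let $S\le S'\le\tau$ be stopping times. A \emph{barrier} for the phase $\pm$ is
a field $\phi(t,x)=\varphi(x,\Xi_t)$, $t\in[S,S')$, of the following kind. The
process $\Xi$ is a finite-dimensional It\^o process whose martingale part is an
integral against $\beta$. The function $\varphi$ is smooth, and it and each of
its derivatives are bounded on every set $\{\pm x\ge-L,\ |\Xi|\le L\}$. We call
$\phi$ a \emph{supersolution} if
$\mathrm d\phi=\dot\phi\dd t+\phi^\beta\dd\beta$ with
\[
\phi^\beta=\sigma_\pm(x-p,p,\phi),\qquad
\dot\phi\ge\eta_\pm\phi''+\mu_\pm(x-p,p,\phi)\qquad\text{for }\pm(x-p)>0,
\]
and $\pm\phi'(t,p)\le\kappa_\pm\phi(t,p)$. For a \emph{subsolution} both
inequalities are reversed. The next lemma is proved by the usual method,
compare~\cite{Kmax}.

\begin{lem}\label{lem:comparison}
If $\phi$ is a supersolution and $v\le\phi$ in the phase $\pm$ at time $S$,
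then $v\le\phi$ in this phase on $[S,S')$. The corresponding statement holds
for subsolutions.
\end{lem}

\begin{proof}
Let $w(t,x)=u_\pm(t,x)-\phi(t,p(t)\pm x)$ and $\bar\eta=\eta+\nu^2/2$, in the
notation of Section~\ref{sec:centered}. Since $[\Xi,p]=0$, It\^o's formula
gives
\[
\mathrm dw=(\bar\eta w''+bw'+f_1)\dd t+f_2\dd\beta+\nu w'\dd B
\]
in $L^2(\R_+,e^{-x}\mathrm dx)$. Here $f_1\le0$ on $\{w>0\}$, $|f_2|\le K|w|$,
and $w'(0)\ge\kappa w(0)$. Apply It\^o's formula to
$Q=\int_0^\infty(w^+)^2e^{-x}\dd x$ and integrate by parts. The drift of $Q$ is
at most
\[
-2\bar\eta\,w^+(0)w'(0)-2\eta\int_{\{w>0\}}w'^2e^{-x}
+2(\bar\eta+b)\int w^+w'e^{-x}+KQ\le K(1+b^2)Q .
\]
So $Q\exp\big(-K\int_S^t(1+b^2)\big)$ is a nonnegative local supermartingale
starting from $0$, and $Q$ vanishes. For subsolutions replace $w$ by $-w$.
\end{proof}

\subsection{The coefficients}

Let $R$ be as in Theorem~\ref{thm:explosion}. After a reflection of the line we
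may assume that $\kappa_-=0$. We write $\kappa=\kappa_+\ge0$.

We first regularize $R$. For $s\ge0$ put
\[
\gamma_0(s)=R(e^s-1)^{1/4},\qquad
\gamma(s)=\min_{t\ge0}\big(\gamma_0(t)+(s-t)^+\big).
\]
Then $\gamma$ is nondecreasing and $1$-Lipschitz, and $1\le\gamma\le\gamma_0$.
Since $\gamma(s)-s$ is the running minimum of $\gamma_0(s)-s$, we have
$\gamma'=1$ on $\{\gamma<\gamma_0\}$. As~\eqref{eq:osgood} fails,
\[
\int_0^\infty\gamma^{-2}\le\int_0^\infty\gamma_0^{-2}
+\int_0^\infty\gamma'\gamma^{-2}<\infty .
\]
Define $\ell_0=0$ and
\[
\eps_n=1/\gamma(\ell_n),\qquad\ell_{n+1}=\ell_n+\eps_n^2,\qquad r_n=e^{\ell_n}.
\]
Then $\ell_n\to\infty$, $\eps_n\to0$ and
$1\le\eps_n/\eps_{n+1}\le1+\eps_n^3\le2$. Consequently
\begin{equation}\label{eq:summable}
\sum_n\eps_n^4\le4\sum_n\eps_{n+1}^2(\ell_{n+1}-\ell_n)
\le4\int_0^\infty\gamma^{-2}<\infty .
\end{equation}

Fix smooth functions $g,\alpha,c,\chi,h$ on $\R$ as follows.
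\begin{itemize}
\item $g$ is nondecreasing, $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$.
\item $\alpha(x)=1-g(x-2)$. Thus $\alpha=1$ on $(-\infty,3]$ and $\alpha=0$ on
$[4,\infty)$.
\item $c$ is $6$-periodic with values in $[0,1]$, $c=1$ on $[-1,0]$ and $c=0$
on $[1,4]$.
\item $\chi\ge0$ has support in $(-2,7)$, and $\chi(x)=e^{\kappa x}$ on
$[-1,6]$.
\item $h$ has support in $(-3,3)$, and $h(y)=y$ on $[-2,2]$.
\end{itemize}
Let $N=14\|g'\|_\infty$, and let $\Lambda$ interpolate the values
$\Lambda(6n)=\eps_n^{-5}$ linearly. For $p=6n+P$ with $n\ge0$ and $P\in[0,6]$,
set $\mu_-=0$ and
\begin{equation}\label{eq:coeff}
\begin{aligned}
\sigma_-(x,p,y)&=(1-c(P))\,\alpha(P)\,g(x+P)\,r_nh(y/r_n),\\
\sigma_+(x,p,y)&=\eps_n^5(1-c(P))\chi(x+P),\\
\mu_+(x,p,y)&=-N\eps_n^3(1-c(P))\chi(x+P)
-\one_{[0,8]}(x)\sat\big(\Lambda(p)(y^+-c(P)y^-)\big).
\end{aligned}
\end{equation}
For $p<0$ use the values at $p=0$. Since $1-c$ vanishes on $[-1,0]\cup[5,6]$,
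the definitions fit together, and for $n\ge1$ the formulas remain true for
$P\in[-1,6]$. Finally, let
\[
\varrho(y_+,y_-)=\bar\gamma^4\sat(2+\bar\gamma^7y_+),\qquad
\bar\gamma=\gamma(\log(1+|y_-|)).
\]

The function $\varrho$ is locally Lipschitz and $|\varrho|\le R(|y_-|)$.
Moreover, $|\sigma_-|+|\partial_x\sigma_-|\le K|y|$ and
$|\partial_y\sigma_-|\le K$, while $\mu_+$, $\sigma_+$ and $\partial_x\sigma_+$
are bounded and vanish for $|x|>8$. For bounded $p$ only finitely many $n$
occur, and Assumption~\ref{a:lip} holds with $a_L=\one_{[-8,8]}$. So the
coefficients are admissible.

\subsection{Proof of Theorem~\ref{thm:explosion}}

Say that the solution is \emph{in state $n$} at time $t$ if $t<\tau$,
$p(t)=6n$, and
\[
r_ng(x+3)\le v(t,6n+x)\le3r_n\quad(x<0),\qquad
|v(t,6n+x)|\le\eps_n^8e^{-x}\quad(x>0).
\]

\begin{lem}\label{lem:cell}
There is a constant $K$ such that the following holds for all large $n$. Let
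$T$ be a stopping time at which, if it is finite, the solution is in state $n$.
Then there is a stopping time $T'\ge T$ at which, if it is finite, the solution
is in state $n+1$, and
\[
\PP[T<\infty,\ T'=\infty]\le K\eps_n^4,\qquad
\EE\big[(T'-T)\one_{\{T'<\infty\}}\big]\le K\eps_n^4 .
\]
\end{lem}

\begin{proof}
We condition on $\{T<\infty\}$ and write $\eps=\eps_n$, $r=r_n$. Constants do
not depend on $n$ or $T$, and $\eps$ is as small as we need. The variable $x$
now denotes the position relative to $6n$, and we use the time $s$ given by
$t=T+\eps^4s$. The drift $\dot\phi$ of a barrier still refers to the time $t$.

\medskip\noindent\emph{Step I: auxiliary processes.}
Put
\[
P_s=p(t)-6n,\qquad Y_s=v(t,p-),\qquad Z_s=\eps^{-7}v(t,p+),\qquad
\hat b_s=\eps^4\varrho_t .
\]
The processes $\hat\beta_s=\eps^{-2}(\beta_t-\beta_T)$ and
$\hat B_s=\eps^{-2}(B_t-B_T)$ are independent Brownian motions, and
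$\mathrm dP=\hat b\dd s+\sigma_*\eps^2\dd\hat B$. Let $J$ solve
\begin{equation}\label{eq:J}
\mathrm dJ=(1-c(P))(\mathrm d\hat\beta-N\dd s)
-\hat\Lambda\,(J^+-c(P)J^-)\dd s,\qquad J_0=0,
\end{equation}
where $\hat\Lambda=\eps^4\Lambda(p)$. For $P\in[-1,6]$ we have
$1/32\le\eps\hat\Lambda\le32$. Define
\begin{gather*}
\Gamma(P,J)=\alpha(P)J+2\int_{-\infty}^P\alpha'(x)e^{-\kappa x}\dd x+7g(P-1)-2,\\
E_s=\eps s+\sigma_*\eps^2\int_0^s\partial_P\Gamma\dd\hat B
+\tfrac12\sigma_*^2\eps^4\int_0^s\partial_P^2\Gamma\dd s',\qquad
m_s=\Gamma(P_s,J_s)-E_s .
\end{gather*}
Let $\varsigma$ be the first time $s$ at which one of the following conditions
fails:
\begin{equation}\label{eq:stop}
t<\tau,\quad Y>r/3,\quad|E|<1,\quad-\eps^{-1}<J<1,\quad-1<P<6,\quad
s<\eps^{-1/2}.
\end{equation}
We will show that, with high probability, $P_\varsigma=6$.

\medskip\noindent\emph{Step II: the right phase follows $J$.}
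For $s<\varsigma$ and $x>P$, compare~\eqref{eq:coeff} with~\eqref{eq:J}. The
field $\phi_0=\eps^7J\chi(x)$ has noise coefficient $\sigma_+(x-P,p,\phi_0)$
and drift $\dot\phi_0=\mu_+(x-P,p,\phi_0)$. Indeed,
$\Lambda|\phi_0|\le K\eps\le1$, and $x-P\le8$ on the support of $\chi$. Also
$\phi_0'=\kappa\phi_0$ at $x=P$, and $|\phi_0''|\le K\eps^6e^{-x}$.

Let $\phi_1=\eps^8(1+\eps s)e^{-x}$. Then $\phi_1'\le\kappa\phi_1$ and
\[
\dot\phi_1=\eps^5e^{-x}\ge\eta_+(|\phi_0''|+\phi_1'').
\]
Since $\mu_+$ is nonincreasing in $y$ and $\sigma_+$ does not depend on $y$,
$\phi_0+\phi_1$ is a supersolution and $\phi_0-\phi_1$ is a subsolution. In the
left phase the constants $0$ and $3r$ are both sub- and supersolutions.
Lemma~\ref{lem:comparison} gives, for $s<\varsigma$,
\begin{equation}\label{eq:track}
|v-\eps^7J\chi(x)|\le2\eps^8e^{-x}\quad(x>P),\qquad0\le v\le3r\quad(x<P).
\end{equation}
In particular the boundary values are bounded, so $T+\eps^4\varsigma<\tau$ by
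Theorem~\ref{thm:local}. By continuity, \eqref{eq:track} also holds at
$s=\varsigma$.

From~\eqref{eq:track} we get $|Z-e^{\kappa P}J|\le6\eps$. Since
$r/3\le Y\le3r$ and $\gamma$ is $1$-Lipschitz, we also have
$|\eps\gamma(\log(1+Y))-1|\le2\eps$. With $X=2+e^{\kappa P}J$, the argument of
$\sat$ in $\varrho_t$ thus differs from $X$ by at most $K\eps(1+|X|)$. This
gives the first of the following bounds, which implies the other two:
\begin{equation}\label{eq:b}
|\hat b-\sat X|\le K\eps,\qquad|\hat b|\le2,\qquad\hat bX\ge-K\eps^2 .
\end{equation}

\medskip\noindent\emph{Step III: a lower bound for the left phase.}
By It\^o's formula and the definition of $E$,
\[
\mathrm dm=\alpha(P)\dd J
+\big[\alpha'(P)e^{-\kappa P}\hat bX+7g'(P-1)\hat b-\eps\big]\dd s .
\]
So the martingale part of $\mathrm dm$ is $\alpha(P)(1-c(P))\dd\hat\beta$. We
have $\alpha'\le0$, and $\alpha(P)=1$ wherever $g'(P-1)\ne0$.
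By~\eqref{eq:b}, the square bracket is therefore at most $N\alpha(P)$. For
$P\ge1$ we have $\alpha(P)c(P)=0$, so the drift of $\alpha(P)\dd J$ is at most
$-N\alpha(P)$. Hence
\begin{equation}\label{eq:mdrift}
\text{the drift of $m$ is nonpositive whenever }P\ge1 .
\end{equation}
Up to time $\varsigma$, the definition of $\Gamma$ and~\eqref{eq:stop} also
give
\begin{equation}\label{eq:m}
|m|\le K/\eps,\qquad m\le0\ \text{ if }P\le2,\qquad m\ge2\ \text{ if }P=6 .
\end{equation}
We claim that
\[
\phi=r\Big(\exp\big(\eps^2g(x)m_s-\eps^3s\big)-1+g(x+3)\Big)
\]
is a subsolution in the left phase for $s<\varsigma$. The exponential lies in
$[1/2,2]$, and it equals $\phi/r$ wherever $g(x)\ne0$. Thus
$\phi^\beta=\alpha(P)(1-c(P))g(x)\phi=\sigma_-(x-P,p,\phi)$. If $x<P$ and
$g(x)\ne0$, then $P>1$. So~\eqref{eq:mdrift} and $|\phi''|\le Kr$ give
\[
\dot\phi\le\tfrac r2\big(\tfrac12-\eps^{-1}\big)\le\eta_-\phi''\qquad(x<P).
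\]
At the interface $g'(P+3)=0$, and $g'(P)m\le0$ by~\eqref{eq:m}. Hence
$\phi'\le0$ there, and the claim is proved.

At $s=0$ we have $\phi=rg(x+3)\le v$ for $x<0$. By Lemma~\ref{lem:comparison},
$v\ge\phi$ in the left phase up to time $\varsigma$. In particular
$Y_\varsigma\ge r/2$. Moreover, by~\eqref{eq:m},
\begin{equation}\label{eq:gain}
P_\varsigma=6\quad\Longrightarrow\quad
v\ge r\exp(2\eps^2-\eps^{5/2})\ge r_{n+1}\ \text{ on }[4,6)
\text{ at time }\varsigma .
\end{equation}

\medskip\noindent\emph{Step IV: the interface does not leave to the left.}
Put $\delta=e^{-6\kappa}/4$ and
$L_s=\int_0^{s\wedge\varsigma}(1-c(P))\dd\hat\beta$. Let $\Omega_n$ be the event
on which
\begin{itemize}
\item $L$ is $(\delta,\eps^{-1/4})$-regular on $[0,\eps^{-1/2}]$, in the sense
of the appendix,
\item $\sigma_*\eps^2\hat B$ oscillates by at most $1/4$ on this interval, and
\item $|E_\varsigma|<1$.
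\end{itemize}
Up to $\varsigma$ we have
$|\partial_P\Gamma|+|\partial_P^2\Gamma|\le K/\eps$. So the finite variation
part of $E$ is bounded by $K\eps^{1/2}$, and $[E]\le K\eps^{3/2}$.
Lemma~\ref{lem:regular}(i) and the exponential martingale inequality give
$\PP[\Omega_n^c]\le K\eps^4$. For the rest of this step we work on $\Omega_n$.

When $J\ge\delta$, its drift is at most $-\delta/(32\eps)\le-2\eps^{-1/4}$.
Lemma~\ref{lem:regular}(ii), applied to $-J$, gives $J\le2\delta<1$. When
$J\le0$, its drift is at least $-N$. Hence
$J\ge-\delta-(N+\eps^{-1/4})\eps^{-1/2}>-\eps^{-1}$.

While $P\in[-1,0]\cup[5,6]$, equation~\eqref{eq:J} reads
$\mathrm dJ=-\hat\Lambda J\dd s$. Since $|\hat b|\le2$, a displacement of $P$
by $1/2$ takes time at least $1/8$. After such a displacement within one of
these two intervals, and as long as $P$ stays there,
\[
|J|\le\eps^{-1}e^{-1/(256\eps)}\le\eps^2 .
\]
Suppose that $P_\varsigma=-1$. Then this bound holds after the last visit of
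$P$ to $-1/2$. From then on $\hat b>0$ by~\eqref{eq:b}, so $P$ falls by at most
$1/4$, a contradiction. If $P_\varsigma=6$, the same bound gives
$|J_\varsigma|\le\eps^2$. Going through~\eqref{eq:stop}, we conclude that
\begin{equation}\label{eq:success}
\Omega_n\cap\{\varsigma<\eps^{-1/2}\}\subset
\Omega_n':=\{P_\varsigma=6,\ |J_\varsigma|\le\eps^2\}.
\end{equation}

\medskip\noindent\emph{Step V: $\varsigma$ has exponential tails, uniformly in
$n$.}
Choose $D\ge3e^\kappa$ so large that the bound in Lemma~\ref{lem:regular}(i),
for an interval of length $33$, is at most $1/4$. Fix $s_0\ge0$ and let $\PP_0$
be the law conditioned on $\{\varsigma>s_0\}$. Let $\mathbb Q$ be the Girsanov
transform of $\PP_0$ under which $\hat\beta$ has drift $N+2D$ on
$[s_0,s_0+33]$. Its density has second moment $e^{33(N+2D)^2}$.

On this interval and before $\varsigma$ we have
$\mathrm dJ=\mathrm d\tilde L+f\dd s$. Here $\tilde L$ is a
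$\mathbb Q$-martingale with $\mathrm d[\tilde L]\le\mathrm ds$, and
\[
f=2D(1-c(P))+\hat\Lambda c(P)J^-\ge2D\qquad\text{whenever }J\le-\delta .
\]
With $\mathbb Q$-probability at least $1/2$, $\tilde L$ is $(\delta,D)$-regular
and $\sigma_*\eps^2\hat B$ oscillates by at most $1/4$ on the interval. We show
that then $\varsigma\le s_0+33$.

Suppose not. As $P$ stays in an interval of length $7$, neither
$\hat b\le-1/2$ nor $\hat b\ge1/2$ can hold for $16$ consecutive units of time.
So $\hat b>-1/2$ at some $s_1\in[s_0,s_0+16]$. By~\eqref{eq:b}, $X_{s_1}>-1$,
and hence $J_{s_1}\ge-3e^\kappa$. Lemma~\ref{lem:regular}(ii) gives
$J\ge-2\delta$ on $[s_0+17,s_0+33]$. There $X\ge3/2$, and so $\hat b\ge1/2$.
This is a contradiction.

By the Cauchy--Schwarz inequality,
$\PP_0[\varsigma\le s_0+33]\ge c_0:=\frac14e^{-33(N+2D)^2}$. Thus
$\PP[\varsigma>33j]\le(1-c_0)^j$ for all $j$. In particular
$\EE\varsigma\le K$ and $\PP[\varsigma\ge\eps^{-1/2}]\le K\eps^4$.

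\medskip\noindent\emph{Step VI: conclusion.}
Let $T'=T+\eps^4\varsigma$ on $\Omega_n'$, and $T'=\infty$ otherwise. The two
estimates of the lemma follow from Steps IV and V. On $\Omega_n'$, the bounds
for the left phase in state $n+1$ follow from~\eqref{eq:track}
and~\eqref{eq:gain}, because $g(x+3)=0$ for $x\le-2$. For the right phase,
\eqref{eq:track} and $\eps_{n+1}/\eps_n\to1$ give
\[
|v(T',6(n+1)+x)|\le(K\eps^9+2e^{-6}\eps^8)e^{-x}\le\eps_{n+1}^8e^{-x},
\qquad x>0 .\qedhere
\]
\end{proof}

For a large integer $j$, take the initial data $p(0)=6j$ and
$v(0,6j+x)=r_jg(x+3)\one_{\{x<0\}}$. They are in state $j$. Starting from
$T_j=0$, Lemma~\ref{lem:cell} yields stopping times
$T_j\le T_{j+1}\le\cdots$ with limit $T_\infty$. By Markov's inequality,
\[
\PP[T_\infty\ge t]\le K(1+t^{-1})\sum_{n\ge j}\eps_n^4 ,
\]
which tends to $0$ as $j\to\infty$ by~\eqref{eq:summable}. On
$\{T_\infty<\infty\}$ we have $T_n<\tau$, $p(T_n)=6n$ and
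$u_-(T_n,0)\ge r_n\to\infty$. Hence $\tau=T_\infty$ on this event, and
Theorem~\ref{thm:explosion} is proved. \qed

\section{A Short Comment on Condition~\eqref{eq:osgood}}\label{sec:comment}

This section is heuristic and is not used in the proofs. Let the interface move
at a large speed $R$, so that diffusion is negligible on the time scale $1/R$.
A Neumann phase that expands copies its boundary value onto the new territory.
A phase that retreats discards the part next to the interface and uncovers
older values.

In time $1/R$, multiplicative noise changes $\log v$ by about $\pm R^{-1/2}$.
An interface that advances after a positive change and retreats after a
negative one therefore raises $\log v$ at rate $\sqrt R$. In
Section~\ref{sec:explosion} the right phase makes this decision: through $J$ it
records the noise since the last retreat. The boundary value then behaves like
a solution of $\dot r=r\sqrt{R(r)}$, and~\eqref{eq:osgood} is Osgood's
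criterion for this equation. Lemma~\ref{lem:energy} shows that no rule does
better. It bounds the growth rate of $\log\|U\|_q$ by $K(q+R/q)$, which is of
order $\sqrt R$ for $q=\sqrt R$.

A Robin phase, in contrast, loses a factor $e^{-\kappa}$ for each unit of
distance by which it expands. A gain of order $R^{-1/2}$ cannot make up for
this.

\appendix
\section{Auxiliary Results}

The first lemma is a standard form of It\^o's formula; see~\cite{Kito} for
results of this type. The family $(\beta^k)$ may include $B$.

\begin{lem}\label{lem:ito}
Let $U$ be adapted, with paths in
$C([0,\tau);L^2(\R))\cap L^2_{\rm loc}([0,\tau);H^1(\R))$. Suppose that
$\mathrm dU=(F_0+\partial F_1)\dd t+\sum_kG^k\dd\beta^k$ in $H^{-1}(\R)$, where
$F_0$, $F_1$, $G$ are predictable and $F_0$, $F_1$, $|G|_{\ell^2}$ have paths
in $L^2_{\rm loc}([0,\tau);L^2(\R))$. If $\Psi\in C^2(\R)$,
$\Psi(0)=\Psi'(0)=0$ and $\Psi''$ is bounded, then
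\[
\mathrm d\!\int\!\Psi(U)=\int\!\Big(\Psi'(U)F_0-\Psi''(U)U'F_1
+\tfrac12\Psi''(U)|G|_{\ell^2}^2\Big)\dd t
+\sum_k\Big(\int\!\Psi'(U)G^k\Big)\dd\beta^k .
\]
\end{lem}

\begin{proof}
Localize and convolve the equation with a spatial mollifier. Apply the real
It\^o formula at each $x$, integrate in $x$, and integrate the $F_1$-term by
parts. The mollifications of $U$, $U'$, $F_0$, $F_1$ and $G$ converge in $L^2$.
Since $\Psi'$ is Lipschitz and $\Psi''$ is bounded and continuous, every term
converges in probability.
\end{proof}

For $\delta,D>0$, call a path $L$ \emph{$(\delta,D)$-regular} on an interval if
$|L_s-L_{s'}|\le\delta+D|s-s'|$ for all $s,s'$ in that interval.

\begin{lem}\label{lem:regular}
\textup{(i)} A continuous local martingale $L$ with
$\mathrm d[L]\le\mathrm ds$ fails to be $(\delta,D)$-regular on a given
interval of length $H$ with probability at most
$2(1+2HD/\delta)e^{-\delta D/16}$.

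\textup{(ii)} Let $L$ be continuous and $(\delta,D)$-regular on $[s_1,s]$. Let
$\mathrm dJ=\mathrm dL+f\dd s$, where $f\ge2D$ whenever $J\le-\delta$. Then
$J_s\ge\min\{-2\delta,\ J_{s_1}-\delta+D(s-s_1)\}$.
\end{lem}

\begin{proof}
(i) Cut the interval into at most $1+2HD/\delta$ pieces of length
$\delta/(2D)$, the last one possibly shorter. By the exponential martingale
inequality, $L$ oscillates by more than $\delta/2$ on a given piece with
probability at most $2e^{-\delta D/16}$. If this happens on no piece, then $L$
is regular, because $[s,s']$ meets at most $2+2D|s-s'|/\delta$ pieces.

(ii) We may assume that $J_s<-\delta$. Let $s'$ be the last time in $[s_1,s]$
with $J_{s'}=-\delta$, or $s'=s_1$ if there is none. Then $J\le-\delta$ on
$[s',s]$, and so $J_s\ge J_{s'}-\delta+D(s-s')$.
\end{proof}

\end{document}
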